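# Global stability of axial orbits in galactic potentials with elliptical equipotentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the axial orbits of cored potentials with elliptical equipotentials, assuming only that the logarithmic slope of the rotation curve decreases outwards. An exact reduction of the variational equation shows that the transverse rotation number and all the stability boundaries are monotone in the energy. Each resonance is therefore met at most once, and the outer slope of the potential decides explicitly which ones are met. For the logarithmic potential we obtain the exact number of stability transitions at every flattening. In particular, the long-axis orbit recovers from the banana instability if and only if $q<1/\sqrt2$.

## 1. Introduction

The orbit families available to build a non-axisymmetric galaxy depend on which periodic orbits are stable (Binney and Tremaine, 1987), and the oscillations along the symmetry axes are the first to be examined. Their stability has been charted numerically (Miralda-Escudé and Schwarzschild, 1989; Cincotta and Simó, 2000) and with Lindstedt series (Scuflaire, 1995). Belmonte, Boccaletti and Pucacco (2006, hereafter BBP) derived approximate thresholds from detuned 1:1 and 1:2 normal forms. That method was later carried to order 14 and resummed (Pucacco et al., 2008), and extended to cored power laws (Marchesiello and Pucacco, 2013; Hanßmann et al., 2020). These expansions are centred on the harmonic core. They do not decide whether a threshold exists at a given flattening, whether it is unique, or what lies beyond it.

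Hill equations driven by a nonlinear oscillator also govern the modes of strings and beams. The rigorous results known to us concern small amplitudes (Ghisi and Gobbino, 2001; Marchionna and Panizzi, 2019), large amplitudes (Cazenave and Weissler, 1996), or sufficient conditions for stability (Gasparetto and Gazzola, 2017). For homogeneous potentials the problem is exactly solvable (Yoshida, 1984).

Our aim is to describe the stability diagram at all energies, for a whole class of models and without truncation. We use the classical Liouville and Prüfer transformations, taking the phase of the axial orbit as independent variable. The model and the energy then enter through a single function. The new ingredient is an inequality showing that every threshold depends monotonically on that function.

The paper is organized as follows. Section 2 sets up the reduction and Section 3 proves monotonicity. Section 4 finds the high-energy limits, and Section 5 shows that in the usual models no instability tongue closes. Section 6 treats the bifurcating orbits, and Section 7 compares the results with the literature.

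## 2. The setting

### 2.1 General

Consider
$$H=\tfrac12(p_x^2+p_y^2)+\Phi(r),\qquad r^2=x^2+y^2/q^2,\qquad 0<q<1 .$$
Here $\Phi$ is a $C^\infty$ function of $r^2$, with $\Phi(0)=0$ and $W(r)=\Phi'(r)/r>0$ for $r\ge0$. The slope of the squared rotation curve is
$$k(r)=\frac{d\log (r\Phi')}{d\log r}=2+\frac{rW'}{W},\qquad k(0)=2 .$$
We assume throughout that
$$k'(r)<0\ \text{ for } r>0,\qquad \alpha:=k(\infty)\ge-1. \tag{H}$$

Let $a$ be the amplitude of an axial orbit, so that $E=\Phi(a)$. After rescaling length and time in the case of the short axis, the orbit and its normal perturbation obey
$$\ddot x+W(x)x=0,\quad x(0)=a,\quad \dot x(0)=0,\qquad\quad \ddot y+\lambda W(x(t))\,y=0. \tag{1}$$
The parameter is $\lambda=q^{-2}$ for the long axis and $\lambda=q^2$ for the short axis. In three dimensions there is one such equation for each transverse direction.

Let $T$ be the first time at which $x=0$. The coefficient $W(x(t))$ has period $2T$ and is even about every multiple of $T$. We use the following standard facts (Eastham, 1973).

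- Let $\lambda_n^D$ and $\lambda_n^N$, $n\ge1$, be the positive Dirichlet and Neumann eigenvalues on $[-T,T]$. They are the edges of the $n$-th instability tongue. For $\lambda>0$ the orbit is hyperbolic inside the tongues and elliptic in the bands outside their closures.
- The *phase* of a real solution, the polar angle of $(y,-\dot y)$, increases with $t$ and with $\lambda$. An eigenfunction of index $n$ is even or odd in $t$, and its phase advances by $n\pi/2$ on $[0,T]$.
- The *rotation number* $\nu$ is the mean phase advance per time $2T$, divided by $\pi$. It is continuous, nondecreasing in $\lambda$, and equal to $n$ exactly on the closed $n$-th tongue.
- In a band there is a solution with $y(t+2T)=e^{i\pi\nu}y(t)$ and $\Omega:=\mathrm{Im}(\bar y\dot y)>0$. Its modulus is even about $0$ and about $T$.

We have $\lambda_1^D\equiv1$, with eigenfunction $y=x$. Loops bifurcate at $\lambda_1^N$, bananas at $\lambda_2^N$ and anti-bananas at $\lambda_2^D$.

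### 2.2 Galactic potentials

The cored power laws
$$\Phi=\frac{(1+r^2)^{\alpha/2}-1}{\alpha},\qquad k=\frac{2+\alpha r^2}{1+r^2},\qquad -1\le\alpha<2, \tag{2}$$
satisfy (H). They include the Plummer ($\alpha=-1$), logarithmic ($\alpha=0$, $\Phi=\frac12\log(1+r^2)$) and conical ($\alpha=1$) potentials. The isochrone also satisfies (H), since $k=-1+2(1+r^2)^{-1/2}+(1+r^2)^{-1}$.

More generally, if $\Phi$ is generated at $q=1$ by a density $\varrho>0$, then
$$\frac1{k+1}=\int_0^1\xi^2\,\frac{\varrho(\xi r)}{\varrho(r)}\,d\xi .$$
So (H) holds for every smooth profile whose logarithmic density slope steepens strictly outwards.

### 2.3 Reduction to a single function

Let $\theta$ be the polar angle of $(\sqrt W x,-\dot x)$, and put $b=\dot W/(4W^{3/2})$. From (1),
$$\dot\theta=\sqrt W\,(1-b\sin2\theta),\qquad b=\tfrac14\,(2-k(x))\tan\theta. \tag{3}$$
With $h(r)=r\Phi'(r)$, conservation of energy gives
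$$\tan^2\theta=m(x,a):=\frac{2(\Phi(a)-\Phi(x))}{h(x)}=2\int_1^{a/x}\frac{h(\xi x)}{h(x)}\frac{d\xi}{\xi}. \tag{4}$$
By (H), the integrand decreases with $x$, and so does the upper limit. Hence $m_x<0$, while clearly $m_a>0$. Thus $\dot\theta>0$ on $(0,T)$, and $\dot\theta=\sqrt W$ at both ends. We may therefore use $\theta\in[0,\pi/2]$ as a smooth time variable.

Set $u_1=W^{1/4}y$ and $u_2=-W^{-1/4}\dot y$. With primes now denoting $d/d\theta$, the variational equation becomes
$$u_1'=\beta u_1-\sigma u_2,\qquad u_2'=\lambda\sigma u_1-\beta u_2, \tag{5}$$
where
$$\beta=\frac{b}{1-b\sin2\theta},\qquad \sigma=1+\beta\sin2\theta=\frac1{1-b\sin 2\theta}>0 .$$
The potential and the energy appear only through $\beta(\theta,a)$, which extends to an odd, $\pi$-periodic function of $\theta$. As $a\to0$, $\beta\to0$ uniformly, and (5) becomes the harmonic oscillator.

At fixed $\theta\in(0,\pi/2)$, equation (4) gives $\partial_ax=-m_a/m_x>0$. Therefore
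$$\partial_a\beta=-\tfrac14\sigma^2\,k'(x)\,\partial_ax\,\tan\theta>0. \tag{6}$$

## 3. Monotonicity in the energy

For a complex solution of (5), put
$$A=|u_1|^2,\quad B=|u_2|^2,\quad C=\mathrm{Re}(u_1\bar u_2),\qquad G=(\lambda A+B)\sin2\theta-2C .$$
Under a variation of $\lambda$ and $\beta$, system (5) gives the Lagrange identity
$$(\bar u_1\,\delta u_2-\bar u_2\,\delta u_1)'=\sigma A\,\delta\lambda+G\,\delta\beta. \tag{7}$$
The quadratic form $G$ is in general indefinite. However, it has a fixed sign on the solutions that matter.

**Lemma.** *Let $\beta$ be any continuous function on $[0,\pi/2]$ with $\sigma>0$, and let $\lambda>0$. Let $u\ne0$ solve (5) with $C=0$ at both ends. Then $G\ge0$. Moreover, $G\equiv0$ only if $\lambda=1$ and $u_2=u_1\tan\theta$.*

*Proof.* From (5),
$$A'=2\beta A-2\sigma C,\qquad B'=2\lambda\sigma C-2\beta B,\qquad C'=\sigma(\lambda A-B).$$
Since $\sigma-\beta\sin2\theta=1$, the function $\beta$ cancels from the derivative of $G$:
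$$G'=4\,(B\cos^2\theta-\lambda A\sin^2\theta). \tag{8}$$
Where $AB>0$, define $R=(B/A)\cot^2\theta$. Then $G'$ has the sign of $R-\lambda$, and
$$(\log R)'=2\sigma\Big[\frac{C(\lambda A+B)}{AB}-\frac2{\sin2\theta}\Big]=\frac{2\sigma\,\big[CG-2(AB-C^2)\big]}{AB\sin2\theta}. \tag{9}$$

The function $G$ vanishes at $0$ and at $\pi/2$. Suppose that $G<0$ on an open interval and vanishes at its ends. On that interval $C>0$, so $AB\ge C^2>0$, and (9) shows that $R$ is strictly decreasing. Hence $G'$ cannot pass from negative to positive values. But it must do so if $G$ is to leave zero downwards and then return. This contradiction proves $G\ge0$.

If $G\equiv0$, then (8) gives $AB>0$ and $R=\lambda$ on $(0,\pi/2)$, and (9) gives $C^2=AB$. Thus $u_2=\pm\sqrt\lambda\,u_1\tan\theta$ and $G=2A(\lambda\mp\sqrt\lambda)\tan\theta$. This forces the upper sign and $\lambda=1$. ∎

At an edge, $u_1$ or $u_2$ vanishes at each end. Integrating (7) gives
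$$\delta\lambda=-\frac{\int_0^{\pi/2}G\,\delta\beta\,d\theta}{\int_0^{\pi/2}\sigma A\,d\theta}. \tag{10}$$
In a band we use the Floquet solution, for which $C=0$ at both ends because $|y|$ is even there. Over one period of length $\pi$, the bracket in (7) increases by $2\pi\Omega\,\delta\nu$. By symmetry, at fixed $\lambda$,
$$\pi\Omega\,\delta\nu=\int_0^{\pi/2}G\,\delta\beta\,d\theta. \tag{11}$$
The exceptional case of the Lemma is $y\propto x$. Combining the Lemma with (6), (10) and (11), we obtain the main result.

**Theorem 1.** *Assume (H). Every edge other than $\lambda_1^D\equiv1$ satisfies*
$$\frac{d\lambda_n^{N}}{dE}<0,\qquad \frac{d\lambda_n^{D}}{dE}<0$$
*at all energies, and tends to $n^2$ as $E\to0$. In every band, $\partial\nu/\partial E>0$. Thus $\nu$ is nondecreasing in $E$, starting from $\sqrt\lambda$, and each non-integer resonance is met at most once.*

This also has a nonlinear consequence. By Herman's last geometric theorem (Fayad and Krikorian, 2009), an elliptic fixed point of a $C^\infty$ area-preserving map is stable whenever its rotation number is Diophantine. Since $\partial\nu/\partial E>0$, the energies in a band with non-Diophantine $\nu$ form a null set. Hence *at almost every energy where an axial orbit is elliptic, it is orbitally stable within its energy surface.*

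## 4. The high-energy limit

By Theorem 1, the limits of the edges as $a\to\infty$ decide which bifurcations occur. Put $L_0=0$ and, for $n\ge1$,
$$L_n=\begin{cases}\lambda_*:=\dfrac{(2-\alpha)^2}{8|\alpha|} & \text{if }\alpha<0\text{ and } n\ge\frac12+\frac1{|\alpha|},\\[2mm] n+\frac12\alpha\, n(n-1) &\text{otherwise,}\end{cases}$$
$$M_n=\begin{cases}L_{n-1}&\text{if }\alpha\le1,\\ \frac12\alpha\, n(n+1)-n&\text{if }\alpha>1.\end{cases}$$
For $\alpha>1$ these are the boundaries given by Yoshida's solution of the homogeneous problem. For $\alpha\le1$ that problem is singular at the centre, and the effect of the core must be controlled.

**Theorem 2.** *Assume (H). As $a\to\infty$, $\lambda_n^D\to L_n$ and $\lambda_n^N\to M_n$. Consequently:*

- *an axial orbit meets the edge $\lambda_n^N$ if and only if $M_n<\lambda<n^2$;*
- *it meets the edge $\lambda_n^D$, $n\ge2$, if and only if $L_n<\lambda<n^2$.*

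*Each such edge is crossed at exactly one energy.*

### 4.1 The scale-free problem

Measure $x$ in units of $a$ and time in units of $W(a)^{-1/2}$. The coefficient becomes $W_a(x)=W(ax)/W(a)$. By (H),
$$1\le W_a(x)\le x^{\alpha-2},$$
and $W_a\to x^{\alpha-2}$ in $C^1$ on compact subsets of $(0,1]$. The limit orbit reaches the centre at a finite time $T_\infty$. Solutions of (1) with fixed initial data converge in $C^1$ on compact subsets of $[0,T_\infty)$.

On the limit orbit, with $v=-\dot x$, we have $x=(1-\alpha v^2/2)^{1/\alpha}$, or $x=e^{-v^2/2}$ if $\alpha=0$. The substitution $y=xw(v)$ gives
$$(1-\tfrac12\alpha v^2)\,w_{vv}-(1+\alpha)\,v\,w_v+(\lambda-1)\,w=0. \tag{12}$$
We consider its Friedrichs realization, whose eigenfunctions are the solutions that are recessive at both ends.

For $\alpha>0$, (12) is Gegenbauer's equation, and for $\alpha=0$ it is Hermite's. In both cases the eigenvalues are the $L_n$.

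For $\alpha<0$, put $\mu=1/|\alpha|-\frac12$, $\ \sinh\eta=v\sqrt{|\alpha|/2}$ and $w=\psi\cosh^\mu\eta$. Then
$$\psi_{\eta\eta}+\Big[\frac{2(\lambda-\lambda_*)}{|\alpha|}+\frac{\mu(\mu+1)}{\cosh^2\eta}\Big]\psi=0 .$$
This is the Pöschl–Teller problem (Landau and Lifshitz, 1977, §23). Its eigenvalues are the $L_n$ with $n-1<\mu$, and its essential spectrum is $[\lambda_*,\infty)$.

Take the solution of the limit equation with the parity of the $n$-th Dirichlet eigenfunction. By the oscillation theorem (Weidmann, 1987, Ch. 14), its phase advance reaches $n\pi/2$ before $T_\infty$ if $\lambda>L_n$, and does not if $\lambda<L_n$.

### 4.2 Dirichlet edges

If $\lambda>L_n$, the advance exceeds $n\pi/2$ on a compact time interval. This persists for large $a$, so $\lambda_n^D<\lambda$.

Now let $0<\lambda<L_n$, with $\lambda$ not an eigenvalue of (12). Use the variables $s=-\log x$, $g=\cot^2\theta$ and $Z=xy_x/y$. Both for finite $a$ and in the limit, the variational equation reads
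$$y_{ss}+(1+g)y_s+\lambda gy=0,\qquad Z_s=f(Z,g):=Z(Z-1)+g(\lambda-Z). \tag{13}$$
In the limit problem $g\to g_\infty=\max(0,-\alpha/2)$ as $s\to\infty$. Set $Z_0=(1+g_\infty)/2$, which lies in $(0,1)$. Then $f(Z_0,g_\infty)<0$. This is immediate for $\alpha\ge0$, and is equivalent to $\lambda<\lambda_*$ for $\alpha<0$.

Thus $f(\cdot,g_\infty)$ has real roots $Z_-<Z_0<Z_+$. By the Poincaré–Perron theorem, the recessive solution has $Z\to Z_+$ and all other solutions have $Z\to Z_-$. Ours is not recessive. Hence there is a finite $S$ at which
$$Z(S)<Z_0,\qquad f(Z_0,g(S))<0,$$
and at which the phase advance is less than $n\pi/2$. These three inequalities persist for large $a$.

For finite $a$, $g$ decreases to $0$, by Section 2.3. Since $f(Z_0,g)$ is affine in $g$ and negative at $g=0$, it is negative for all $s\ge S$. So $Z$ stays below $Z_0$. It cannot tend to $-\infty$ either, because $f>0$ for $Z<0$. Hence $y$ has no zero for $s\ge S$.

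Nor does $y$ vanish at the centre, since that would give $Z\to1$. The total advance is therefore less than $n\pi/2$, and $\lambda_n^D>\lambda$. This proves $\lambda_n^D\to L_n$.

### 4.3 Neumann edges

Suppose first that $\alpha\le1$. The eigenfunctions for $\lambda_n^N$ and $\lambda_{n-1}^D$ have the same parity, so $\lambda_n^N>\lambda_{n-1}^D$. (For $n=1$ we use $\lambda_1^N>0$.) Hence $\lim\lambda_n^N\ge L_{n-1}$.

Let $\lambda>L_{n-1}$. The limit solution of that parity reaches the advance $(n-1)\pi/2$ at a zero $t_0<T_\infty$ of $y$, with $t_0=0$ if $n=1$. If $\dot y$ had no later zero, $|y|$ would increase and
$$|\dot y(t)|=|\dot y(t_0)|-\lambda\int_{t_0}^t x^{\alpha-2}|y|\,dt$$
would tend to $-\infty$, because $\int_0 x^{\alpha-2}dx/v$ diverges for $\alpha\le1$. This is absurd. So the advance exceeds $n\pi/2$ before $T_\infty$, and $\lambda_n^N<\lambda$ for large $a$.

Now let $\alpha>1$. With $x$ as independent variable, the system for $(y,\dot y)$ has coefficients $1/v$ and $\lambda W_a/v$. Since $v^2\ge1-x^2$, they are dominated by a multiple of the integrable function $x^{\alpha-2}(1-x^2)^{-1/2}$. The solutions then converge up to the centre, and the Neumann eigenvalues converge to those of
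$$(1-\tfrac12\alpha v^2)\,y_{vv}+(1-\alpha)\,v\,y_v+\lambda y=0 .$$
At $\lambda=M_n$ this equation has a Gegenbauer polynomial solution with $n$ zeros, and $\dot y=x^{\alpha-1}y_v$ vanishes at the centre. This completes the proof of Theorem 2. ∎

## 5. Openness of the tongues

Crossing an edge changes the stability only if the tongue has positive width. We prove this with Hille's Green transform in the complex plane (Hille, 1976).

**Theorem 3.** *For the potentials (2) with $0\le\alpha<2$, we have $\lambda_n^N<\lambda_n^D$ for all $n\ge1$ and all $E>0$.*

*Proof.* In this range $M_n<L_n$. By Theorem 2 and continuity, it suffices to exclude $\lambda_n^N=\lambda_n^D$.

Put $\zeta=x^2$, $W=(1+\zeta)^{\alpha/2-1}$ and $P=2(E-\Phi)$, so that $P_\zeta=-W$. The variational equation is
$$4\zeta P\,y_{\zeta\zeta}+2(P-\zeta W)\,y_\zeta+\lambda Wy=0. \tag{14}$$
Since $\mathrm{Im}\,P<0$ in the upper half-plane, there are no singular points there. On its boundary the only ones are $-1$, $0$ and $a^2$. At the last two the exponents are $0$ and $\frac12$.

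*A solution recessive at infinity.* In the form (13), $g=\zeta W/P\to-\alpha/2$ uniformly as $\zeta\to\infty$ in the closed upper half-plane. The roots of $f(\cdot,-\alpha/2)$ satisfy $Z_-\le0<Z_+$ and $Z_-+Z_+=1-\alpha/2$.

Let $y$ be a solution that is real on $(a^2,\infty)$ and has $Z\to Z_-$ as $\zeta\to+\infty$. It exists by the Poincaré–Perron theorem. A large semicircle corresponds to an $s$-segment of fixed length $\pi/2$. By continuous dependence in (13), $Z\to Z_-$ uniformly in the half-plane. Hence $|y|=|x|^{Z_-+o(1)}$.

*Its flux is positive.* On $\zeta=-\tau+i0$, set $Q=2\sqrt{\tau P}$ with the principal root. Equation (14) becomes $(Qy_\tau)_\tau=\lambda Wy/Q$. The flux $J=\mathrm{Im}(\bar y\,Qy_\tau)$ therefore satisfies
$$J_\tau=|y_\tau|^2\,\mathrm{Im}\,Q+\lambda|y|^2\,\mathrm{Im}(W/Q).$$
For $0<\tau<1$, $W$ and $Q$ are real, so $J$ is constant.

For $\tau>1$, we have $\arg W=-\omega$ with $\omega=\pi(1-\alpha/2)\in(0,\pi]$. The explicit form of $P$ gives $-\omega<\arg P<0$. Thus $Q$ and $W/Q$ both lie in the lower half-plane, and $J_\tau<0$. Moreover, $J=O(|x|^{Z_--Z_++o(1)})\to0$ as $\tau\to\infty$. So $J$ is positive and decreasing on $(1,\infty)$.

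It remains to pass the branch point. Let $\epsilon=|1+\zeta|$. For every $\alpha$ in our range, $1/Q=O(1)$ and $W/Q=O(\epsilon^{-1}|\log\epsilon|^{-1/2})$ near $\zeta=-1$. Integrating the equation twice and using Gronwall's inequality gives $y=O(1)$ and $Qy_\tau=O(|\log\epsilon|^{1/2})$. The change of $\bar yQy_\tau$ along a semicircle of radius $\epsilon$ is then $O(|\log\epsilon|^{-1/2})$, which tends to zero. Hence $J>0$ on $(0,1)$.

*A closed tongue would make the flux vanish.* Suppose that $\lambda=\lambda_n^N=\lambda_n^D$. Let $y_e$ and $y_o$ be the two real eigenfunctions, even and odd in $t$. They have exponents $0$ and $\frac12$ at $\zeta=a^2$. On $(a^2,\infty)$ the first is therefore real and the second imaginary, so
$$y=c_1y_e+ic_2y_o,\qquad c_1,c_2\in\mathbb R .$$
One eigenfunction is even about the centre and the other is odd. On $-1<\zeta<0$, one is therefore real and the other imaginary. So $y$ is either real or purely imaginary there, and $J=0$. This is a contradiction. ∎

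## 6. Periodic orbits in general position

Let $E_L$ be the energy at which $\lambda_1^N=q^2$, with $E_L=\Phi(\infty)$ if there is none. By a *loop* we mean an orbit that crosses a quadrant from one axis to the other and meets both at right angles. Reflections close it into a periodic orbit.

**Theorem 4.** *Assume (H).*

1. *Suppose that the long-axis orbit meets a non-integer resonance $\nu=l/j$ at energy $E_0$, or an edge of the $l$-th tongue (in which case $j=1$). Then at every $E>E_0$ there is a non-axial periodic orbit on which $y$ makes $l$ oscillations while $x$ makes $j$. For an edge, it has the symmetry of the eigenfunction.*
2. *Loops exist at every $E>E_L$.*
3. *For the potentials (2), there are no loops at $E\le E_L$.*

### 6.1 Existence

We need one observation. Let a solution of the Hill equation start at a multiple of $T$ with $y\dot y=0$. If $\nu>l/j$, its phase advances by more than $l\pi/2$ in time $jT$. Otherwise the advance would equal $l\pi/2$ for some $\lambda'\ge\lambda$. Repeated reflection would then give $\nu(\lambda')=l/j<\nu(\lambda)$, which is impossible.

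Fix $E$. Consider the initial data with $\dot x=0$ and $x,y,\dot y\ge0$, and with either $\dot y=0$ or $y=0$. For an edge, choose the condition satisfied by its eigenfunction at $t=0$. For loops, choose $y=0$ and put $j=l=1$. These data form an arc joining the long-axis orbit to the short-axis orbit.

Along each orbit, $x$ and $y$ are multiples of normalized solutions of the linear equations
$$\ddot X=-W(r(t))X,\qquad \ddot Y=-q^{-2}W(r(t))Y .$$
Let $t_X$ and $t_Y$ be the times at which their phases have advanced by $j\pi/2$ and $l\pi/2$. Since $W\ge W(a)>0$, these times are finite and continuous on the closed arc.

At the long-axis end, $t_Y<t_X$. In case 1 this follows from Theorem 1, together with the observation if the resonance is not an integer. In case 2 it follows from $q^{-2}>1>\lambda_1^N$.

At the short-axis end, $t_X<t_Y$. In case 1, Theorem 1 gives $l/j>1/q$. The short-axis orbit then has $\nu\ge q>j/l$, and the observation applies. In case 2 the inequality is equivalent to $q^2>\lambda_1^N$, that is, to $E>E_L$.

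So $t_X=t_Y$ at an interior point of the arc. At that time, and at $t=0$, we have $x\dot x=y\dot y=0$. The reflection symmetries then make the orbit periodic, with the stated properties.

### 6.2 Absence of loops below the threshold

Take a loop of energy $E=\Phi(a)$, followed from the $y$-axis to the $x$-axis. Put $\eta=y/q$ and rescale time so that
$$\ddot\eta=-W\eta,\qquad \ddot x=-q^2Wx,\qquad \dot\eta^2\le2(E-\Phi(r)).$$
Inside the quadrant both coordinates are concave in time, so $\dot x>0>\dot\eta$. Define $\theta$ and $b$ as in Section 2.3, with $\eta$ as the reference solution.

Define $r_*\le r$ by $r_*^2/(1+r_*^2)=\eta^2/(1+r^2)$. Since $r\dot r>\eta\dot\eta$,
$$b<\frac{2-\alpha}{4}\,\frac{\eta^2}{1+r^2}\tan\theta=\tfrac14(2-k(r_*))\tan\theta .$$
For the potentials (2), the function $\Delta(r)=2(E-\Phi(r))(1+r^2)^{-\alpha/2}$ is decreasing. Hence
$$m(r_*,a)=\Delta(r_*)\frac{1+r^2}{\eta^2}\ \ge\ \Delta(r)\frac{1+r^2}{\eta^2}\ \ge\ \frac{\dot\eta^2}{W\eta^2}=\tan^2\theta .$$
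So $r_*$ does not exceed the radius of the axial orbit of energy $E$ at the same phase $\theta$.

By (3) and (H), $b$ is then smaller on the loop than on the axial orbit. In particular $1-b\sin2\theta>0$, so the reduction (5) is valid on the loop, and $\beta_{\rm loop}<\beta_{\rm axial}$ on $(0,\pi/2)$.

On the loop, $x$ is the first Neumann eigenfunction, with eigenvalue $q^2$. Along the segment from $\beta_{\rm loop}$ to $\beta_{\rm axial}$, $\sigma$ stays positive. The Lemma and (10) apply on this segment and give $\lambda_1^N(E)<q^2$. Thus $E>E_L$. ∎

## 7. Comparison with analytical and numerical results

At small amplitude, the potentials (2) have $\beta\simeq\frac18(2-\alpha)a^2\sin2\theta$. Formula (10) then gives
$$E_L\simeq\frac{4(1-q)}{2-\alpha},\qquad E_{\rm banana}\simeq E_{\rm anti\text{-}banana}\simeq\frac{16\,(q-\frac12)}{2-\alpha}.$$
For $\alpha=0$ and $\alpha=1$ these agree with the leading terms of Pucacco et al. (2008).

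Table I lists the exact conditions for the three main bifurcations, as given by Theorem 2. In every model satisfying (H), the short-axis orbit changes stability at most once, at $E_L$.

**Table I.** Conditions for the bifurcations to occur, for $\frac12<q<1$.

| Outer slope | Loop | Banana | Anti-banana |
|---|---|---|---|
| $1<\alpha<2$ | $q^2>\alpha-1$ | $q^{-2}>3\alpha-2$ | $q^{-2}>2+\alpha$ |
| $\alpha=1$ (conical) | always | always | $q<1/\sqrt3$ |
| $\alpha=0$ (logarithmic) | always | always | $q<1/\sqrt2$ |
| $\alpha=-1$ (Plummer, isochrone) | always | always | $q<2\sqrt2/3$ |

In the logarithmic potential, $\lambda_n^N$ falls from $n^2$ to $n-1$ and $\lambda_n^D$ from $n^2$ to $n$. By Theorem 3, every crossing is a change of stability. Counting the edges, **the long-axis orbit changes stability exactly**
$$2\lceil q^{-2}\rceil-2\lfloor q^{-1}\rfloor-1$$
**times, and is unstable at all sufficiently high energies, for every $0<q<1$.** Its rotation number rises from $1/q$ to $\lceil q^{-2}\rceil$. For example, it meets the 2:3 "fish" resonance if and only if $q>2/3$.

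**Table II.** Transitions of the long-axis orbit in the logarithmic potential, in order of increasing energy.

| Flattening | Edges crossed |
|---|---|
| $1/\sqrt2\le q<1$ | $\lambda_2^N$ |
| $1/\sqrt3\le q<1/\sqrt2$ | $\lambda_2^N,\ \lambda_2^D,\ \lambda_3^N$ |
| $1/2<q<1/\sqrt3$ | $\lambda_2^N,\ \lambda_2^D,\ \lambda_3^N,\ \lambda_3^D,\ \lambda_4^N$ |

BBP estimated that the bounded instability interval disappears at $q_c=0.78$, and suggested testing this value. The exact value is
$$q_c=1/\sqrt2\approx0.707 .$$
The upper end of the interval tends to infinity as $q$ rises to $q_c$. This agrees with the Floquet results of Miralda-Escudé and Schwarzschild quoted by BBP: an interval $1.52<E<4.29$ at $q=0.7$, and a single threshold at $q=0.9$. Table II shows that at $q=0.7$ there is exactly one further transition above that interval.

For models of finite mass, $\alpha=-1$, so that $M_2=1$ and all later edges tend to $9/8$. If $q\ge2\sqrt2/3$, the long-axis orbit changes stability exactly once. If $q<2\sqrt2/3$, it crosses infinitely many tongues before reaching the escape energy. The number $9/8$ is the known threshold for spiralling in the anisotropic Kepler problem (Devaney, 1978).

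Some questions remain open. We have not proved that all tongues are open when $\alpha<0$, nor that the orbits of Theorem 4 are unique or stable. Central cusps and non-elliptical equipotentials, such as those of the Schwarzschild potential treated by BBP, lie outside our hypotheses. The theorems settle the existence, uniqueness and order of the thresholds, but their numerical values must still be computed, for instance from the normal-form series.
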